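# Optimal bounds on the anomaly driven couplings of an invisible vector boson

Claude

*Autonomous unpublished manuscript*

**Abstract.** An anomaly-free set of heavy fermions can couple a new vector boson $X$ to $Z\gamma$, $ZZ$ and $W^+W^-$ even though no Standard Model (SM) field carries $X$ charge. We determine how large these Chern–Simons couplings can be at one loop. For any number of fermions, in any representations and with any renormalizable mixing among them, the three independent coefficients are bounded by explicit multiples of $y^2v^2/m^2$. Here $y^2$ is the sum of the squared Higgs Yukawa couplings and $m$ is the smallest physical mass. No expansion in $v/m$ is made. The $XZ\gamma$ bound is optimal, and the other two are optimal for sectors of doublets and singlets. One anomaly-free model saturates all three at every value of $yv/m$. We also show that the dimension-four $XZ\gamma$ vertex vanishes identically in the model originally proposed to generate it, and we extend the $XZ\gamma$ bound to on-shell $X$ decays.

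## 1. Introduction: Mixed Anomalies and Heavy Fermions

The anomalies of a chiral gauge theory must cancel, but the fermions that cancel them need not have similar masses or obtain them from the same scalar. Integrating out such fermions can leave terms that do not vanish at large mass, contrary to the usual expectation of decoupling [1]. These are the D'Hoker–Farhi terms [2].

Antoniadis, Boyarsky, Espahbodi, Ruchayskiy and Wells [3] proposed to use such terms to detect a $U(1)_X$ gauge boson under which the SM is neutral. A heavy sector, anomaly free by itself, is to induce

$$
\mathcal L=\epsilon^{\mu\nu\lambda\rho}X_\mu\Big[c_\gamma Z_\nu\partial_\lambda A_\rho+c_Z Z_\nu\partial_\lambda Z_\rho+c_W\big(W^+_\nu\partial_\lambda W^-_\rho+\text{h.c.}\big)\Big].\tag{1}
$$

Their vertices correspond to $c_\gamma=c_1\cos\theta_w$ and $c_W=c_2$. They treated $c_{1,2}$ as free numbers, with benchmarks $0.1$ and $1$, and had in mind fermions above about 10 TeV. They selected $X\to Z\gamma$ as the discovery mode at the LHC. The same interaction is now studied as the Chern–Simons portal [4, 5].

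The size of these couplings is well understood in two regimes.

- If the gauge couplings are diagonal in the mass basis, the low-energy couplings are polynomials in the charges [6, 7].
- If the masses come mostly from electroweak singlets, anomaly matching fixes the leading terms [8, 9]. For an anomaly-free sector these terms vanish. Dudas, Mambrini, Pokorski and Romagnoni [10] showed that (1) then starts at order $v^2/M^2$, with model-dependent coefficients.

For general mixing, Salcedo [11] obtained the leading parity-odd effective action. Di Luzio, Nardecchia and Toni [12] gave matching expressions for mixed masses and evaluated them for a degenerate doublet–singlet spectrum. These results allow one to compute the couplings of a given model. They do not say how large the couplings can be made by using strong mixing, hierarchical masses or many species.

Here we answer that question. Write

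$$
c_\gamma=\frac{g_Xe\,g_Z}{8\pi^2}\,\kappa_\gamma,\qquad 
c_Z=\frac{g_Xg_Z^2}{8\pi^2}\,(\kappa_3-\kappa_\gamma\sin^2\theta_w),\qquad 
c_W=\frac{g_Xg^2}{8\pi^2}\,\kappa_W,\tag{2}
$$

with $g_Z=g/\cos\theta_w$. Let $x$ and $Q_{\max}$ be the largest absolute values of the $X$ charge and the electric charge in the heavy sector. Let $J\ge\frac12$ be its largest weak isospin and $m$ its smallest physical mass. Let $y^2$ be the sum of its squared Higgs Yukawa couplings, and $v=174$ GeV. We prove that

$$
|\kappa_\gamma|\le x\sum_Q|Q|\,\frac{y_Q^2v^2}{m_Q^2}\le x\,Q_{\max}\frac{y^2v^2}{m^2},\tag{3}
$$

$$
|\kappa_3|,\ |\kappa_W|\le\Big(J-\frac14\Big)\,x\,\frac{y^2v^2}{m^2},\tag{4}
$$

where $y_Q$ and $m_Q$ refer to the fermions of electric charge $Q$.

These inequalities hold for the exact one-loop coefficients, and their constants do not depend on the number of fields. The constant in (3) cannot be lowered. Neither can that in (4) for $J=\frac12$, the class considered in [3]. We know of no earlier bounds of this kind.

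Section 2 derives the couplings for an arbitrary heavy sector and proves (3) and (4). Section 3 treats doublet–singlet mixing and shows that $\kappa_\gamma=0$ in the model of [3], for all values of its parameters. Section 4 gives the charges of a model that saturates the bounds. Section 5 discusses production, on-shell decays and searches.

## 2. D'Hoker–Farhi Terms from an Arbitrary Heavy Sector

We assume that the electroweak symmetry is broken by one doublet $H$, neutral under $U(1)_X$. The heavy fermions are all massive, cancel their own anomalies and do not mix with SM fermions. Their mass term is

$$
-\mathcal L=\bar\Psi_L\,(M_0+M_H)\,\Psi_R+\text{h.c.},\qquad \operatorname{tr}M_H^\dagger M_H\equiv y^2v^2 .\tag{5}
$$

Here $M_0$ is any electroweak-invariant matrix, built from bare masses and the VEVs of any number of singlets. The matrix $M_H$ comes from renormalizable Yukawa couplings to $H$ and $H^*$, so it conserves $X$ charge.

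Majorana masses are included by putting all Weyl fields in $\Psi_L$ and setting $\Psi_R=\Psi_L^c$. Every loop then carries a factor $\frac12$. With the same factor in the definition of $y^2$, the bounds are unchanged.

### 2.1 The triangle graph

We treat the chiral theory as a vector-like one on a doubled flavour space, in the spirit of [11]. With $M=M_0+M_H$, define

$$
\mathcal M=\begin{pmatrix}0&M\\M^\dagger&0\end{pmatrix},\qquad 
\eta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad 
a=\begin{pmatrix}x_L&0\\0&x_R\end{pmatrix},\qquad \mathcal X=\eta a,
$$

where $x_{L,R}$ are the matrices of $X$ charges. The eigenvalues $\lambda_i$ of $\mathcal M$ are plus and minus the physical masses, so $|\lambda_i|\ge m$. An electroweak generator $b$ is block diagonal and commutes with $\mathcal X$. Cancellation of the mixed anomalies means

$$
\operatorname{tr}\mathcal X b^2=0\quad\text{for every }b.\tag{6}
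$$

We work in unitary gauge and switch on the background $X_\mu a+V_\mu b$, with the gauge couplings absorbed in the fields. The term we need is

$$
\mathcal L=\frac{K(b)}{8\pi^2}\,\epsilon^{\mu\nu\lambda\rho}X_\mu V_\nu\partial_\lambda V_\rho .\tag{7}
$$

Its overall sign depends on the convention for $\epsilon$ and plays no role. A constant $X_\mu$ is enough to determine (1), because electromagnetic gauge invariance forbids the alternative structure $\epsilon XA\partial Z$.

Write $\hat p=p_\mu\gamma^\mu$ in Euclidean space. The propagator $S=(-i\hat p+\mathcal M)/(p^2+\mathcal M^2)$ and the vertices anticommute with $\eta\gamma_5$. The chiral loop is therefore the vector-like loop with one projector $\frac12(1+\eta\gamma_5)$ inserted. Up to an overall phase, the $\epsilon$ part of the coefficient of $X_\mu V_\nu(-q)V_\rho(q)$ is

$$
\frac12\sum_{ijk}\mathcal X_{ki}b_{ij}b_{jk}\int\!\frac{d^4p}{(2\pi)^4}\,
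\operatorname{tr}\big[\gamma_5\gamma^\mu S_i(p)\gamma^\nu S_j(p+q)\gamma^\rho S_k(p)\big].\tag{8}
$$

The terms of the integrand that fall as $p^{-3}$ and $p^{-4}$ do not depend on the masses, and they cancel by (6). The flavour sum thus converges absolutely and has no routing ambiguity.

Set $s=p^2$ and $D_i=1/(s+\lambda_i^2)$. Let $[\mu,\nu,p,\rho]=\operatorname{tr}\gamma_5\gamma^\mu\gamma^\nu\hat p\gamma^\rho$, and similarly for other arguments. The numerator of the Dirac trace in (8) is $-i$ times

$$
(\lambda_i\lambda_k-s)\,[\mu,\nu,p+q,\rho]-\lambda_j(\lambda_i+\lambda_k)\,[\mu,\nu,p,\rho]+2p^\mu\,[p,\nu,q,\rho].
$$

We expand the middle propagator's scalar factor as $D_j(1-2p\cdot q\,D_j)$ and average over the direction of $p$. The term linear in $q$ is

$$
-i\,[\mu,\nu,q,\rho]\,D_iD_jD_k\Big[\lambda_i\lambda_k-\frac s2D_j(\lambda_i-\lambda_j)(\lambda_k-\lambda_j)\Big].
$$

The factor $\frac12$ in (8), the factor 4 from the Dirac trace and the measure $s\,ds/16\pi^2$ give the normalization in (7). In terms of the Hermitian matrices

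$$
D=(s+\mathcal M^2)^{-1},\qquad G=\mathcal MD,\qquad N=i[b,\mathcal M],\qquad U=i[b,G],
$$

we obtain

$$
K(b)=\int_0^\infty\! s\,ds\ \operatorname{tr}\mathcal X\Big[G\,b\,D\,b\,G-\frac s2\,DND^2ND\Big].\tag{9}
$$

We now separate the anomaly from this expression. Since $Gb=bG+iU$ and $[\mathcal X,b]=0$,

$$
\operatorname{tr}\mathcal XGbDbG=\operatorname{tr}\mathcal Xb^2G^2D+i\operatorname{tr}\mathcal Xb\,(UDG-GDU)+\operatorname{tr}\mathcal XUDU .
$$

The first term integrates to $\frac12\operatorname{tr}\mathcal Xb^2=0$.

For the second term we use a basis in which $\eta$, $a$ and $b$ are diagonal. Greek indices $\alpha,\beta$ will refer to this charge basis, and $i,j,k$ to the mass basis. Put $\Delta_{\alpha\beta}=b_\alpha-b_\beta$, so that $U_{\alpha\beta}=i\Delta_{\alpha\beta}G_{\alpha\beta}$. Because $DG=-\partial_sG$, the second term equals $\sum\mathcal X_\alpha b_\alpha\Delta_{\alpha\beta}\,\partial_s|G_{\alpha\beta}|^2$. An integration by parts gives

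$$
K(b)=-\sum_{\alpha\beta}\mathcal X_\alpha b_\alpha\Delta_{\alpha\beta}P_{\alpha\beta}
+\int_0^\infty\! s\,ds\ \operatorname{tr}\mathcal X\Big[UDU-\frac s2DND^2ND\Big],\tag{10}
$$

where

$$
P_{\alpha\beta}=\int_0^\infty\!ds\,|G_{\alpha\beta}|^2 .
$$

Multiplets with no direct or indirect coupling to $H$ drop out of (10). Their only role is to enforce (6).

The electric charge $Q$ commutes with $\mathcal M$, so (10) gives $K(Q)=0$, as gauge invariance requires. The electroweak field is $g(W^1T_1+W^2T_2)+eAQ+g_ZZ(T_3-Q\sin^2\theta_w)$. Inserting it in the quadratic form (7) reproduces (1) and (2), with

$$
K(T_3+\xi Q)=\kappa_3+\xi\kappa_\gamma,\qquad K(T_1)=K(T_2)=\kappa_W .
$$

### 2.2 The $XZ\gamma$ vertex

Let $t_\alpha$ be the eigenvalues of $T_3$. The matrix $G$ connects a left-handed field $l$ only to right-handed fields $r$ of the same electric charge. The term of (10) linear in $\xi$ is therefore

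$$
\kappa_\gamma=-\sum_{l,r}P_{lr}\,Q_l\,(x_l+x_r)(t_l-t_r).\tag{11}
$$

The entries $P_{lr}$ are non-negative. Since $\int_0^\infty G^2\,ds=1$, every row and every column sums to one. Thus $P$ is *doubly stochastic*. Together with (6), this turns (11) into

$$
\kappa_\gamma=\sum_{l,r}P_{lr}\,Q_l\,(x_lt_r-x_rt_l).\tag{12}
$$

When each left-handed field has a single right-handed partner, $P$ is a permutation matrix and (12) is the charge formula of [6]. By Birkhoff's theorem [13], every doubly stochastic matrix is a convex combination of permutation matrices. For any mass matrix, then, $\kappa_\gamma$ is a weighted average of the values obtained by pairing the left- and right-handed fields in all ways that conserve electric charge. The masses determine only the weights.

To bound the weights we use a divided-difference estimate of a kind standard in matrix analysis [13]. In the mass basis,

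$$
U_{ij}=N_{ij}\,(s-\lambda_i\lambda_j)D_iD_j .
$$

Because $(s+\lambda_i^2)(s+\lambda_j^2)-(s-\lambda_i\lambda_j)^2=s(\lambda_i+\lambda_j)^2\ge0$,

$$
|U_{ij}|^2\le D_iD_j\,|N_{ij}|^2 .\tag{13}
$$

Take $b=T_3$ or $b=T_1$. The invariant part of $\mathcal M$ commutes with $b$. The Higgs part changes $b$ by $\pm\frac12$, because $H$ is a doublet. Hence

$$
\operatorname{tr}N^2=\tfrac12\,y^2v^2 .\tag{14}
$$

Now $\int D_iD_j\,ds\le1/m^2$, so for $b=T_3$

$$
\sum_{l,r}P_{lr}(t_l-t_r)^2=\frac12\int_0^\infty\!ds\,\operatorname{tr}U^2\le\frac{y^2v^2}{4m^2}.\tag{15}
$$

Differences of isospin are multiples of $\frac12$, and so $|t_l-t_r|\le2(t_l-t_r)^2$. This is what makes the bound quadratic in $v$ without any expansion. We insert this inequality and $|x_l+x_r|\le2x$ in (11), and apply (15) separately to each electric charge. The result is (3).

### 2.3 The $XZZ$ and $XWW$ vertices

Let $b=T_3$ or $T_1$. We need one more property of the Yukawa couplings. The Higgs part of $\mathcal M$ commutes with $a$ and anticommutes with $\eta$, so

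$$
\mathcal XN=-N\mathcal X .\tag{16}
$$

At fixed $s$ define

$$
\delta=\frac1{s+m^2},\qquad u=s\delta,\qquad z=\frac D\delta,\qquad \bar z=1-z .
$$

The number $u$ and the eigenvalues of $z$ and $\bar z$ lie in $[0,1]$. Using $sD=u-u\bar z$, we write (10) as $K=\int_0^\infty ds\,(I_1+I_2+I_3)$, where

$$
\begin{aligned}
I_1&=-\sum_{\alpha\beta}\mathcal X_\alpha\Delta_{\alpha\beta}\,\big[(1-u)b_\alpha+ub_\beta\big]\,|G_{\alpha\beta}|^2,\\
I_2&=-u\operatorname{tr}\mathcal XU\bar zU,\\
I_3&=-\tfrac12u^2\delta^2\operatorname{tr}\mathcal X\,zNz^2Nz .
\end{aligned}
$$

We estimate the three terms in turn.

*First term.* The eigenvalues of $b$ obey

$$
|\Delta_{\alpha\beta}|\,(|b_\alpha|+|b_\beta|)\le(4J-1)\,\Delta_{\alpha\beta}^2 .
$$

For $|\Delta_{\alpha\beta}|=\frac12$ this holds because $|b_\alpha|+|b_\beta|\le2J-\frac12$. For $|\Delta_{\alpha\beta}|\ge1$ it holds because $2J\le4J-1$. We take absolute values in $I_1$, symmetrize in $\alpha,\beta$ and use (13):

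$$
|I_1|\le\frac x2(4J-1)\operatorname{tr}U^2\le\frac{x\delta^2}2\sum_{ij}|N_{ij}|^2\,(4J-1)\,z_iz_j .\tag{17}
$$

*Second term.* For a positive matrix $C$ one has $|\operatorname{tr}\mathcal XC|\le x\operatorname{tr}C$. With $C=U\bar zU$ and (13),

$$
|I_2|\le\frac{x\delta^2}2\sum_{ij}|N_{ij}|^2\,z_iz_j(\bar z_i+\bar z_j).\tag{18}
$$

*Third term.* A direct estimate would lose the optimal constant, so we first rearrange the trace. By (16) and cyclicity, the form

$$
\omega(F_1,F_2)=\operatorname{tr}\mathcal X\,\{F_1,\,NF_2N\}
$$

is antisymmetric. Also, for any matrix $C$,

$$
zCz=\bar zC\bar z+\tfrac12\{z^2-\bar z^2,\,C\}.
$$

Taking $C=Nz^2N$ and using the antisymmetry of $\omega$, we find

$$
\operatorname{tr}\mathcal X\,zNz^2Nz=\operatorname{tr}\mathcal X\,\bar zNz^2N\bar z+\tfrac12\operatorname{tr}\{\mathcal X,z^2\}\,N\bar z^2N .
$$

Each term on the right is the trace of a positive matrix times a matrix of norm at most $x$. Their sum is therefore at most $x\sum|N_{ij}|^2\bar z_i^2(1+z_j^2)$ in absolute value. Furthermore,

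$$
\bar z_i^2(1+z_j^2)\le\bar z_i^2(2z_j+\bar z_j)\le2\bar z_i^2z_j+\bar z_i\bar z_j .
$$

Symmetrizing in $i,j$ gives

$$
|I_3|\le\frac{x\delta^2}2\sum_{ij}|N_{ij}|^2\,\big(\bar z_i^2z_j+\bar z_j^2z_i+\bar z_i\bar z_j\big).\tag{19}
$$

*The sum.* The weights in (17)–(19) combine through the identity

$$
z_iz_j(1+\bar z_i+\bar z_j)+\bar z_i^2z_j+\bar z_j^2z_i+\bar z_i\bar z_j=(z_i+\bar z_i)(z_j+\bar z_j)=1 .
$$

They add up to $1+(4J-2)z_iz_j\le4J-1$. With (14) and $\int\delta^2ds=1/m^2$,

$$
|K(b)|\le\frac x2\,(4J-1)\,\frac{y^2v^2}{2m^2},
$$

which is (4).

## 3. A Doublet–Singlet Example

Suppose that one component of a Dirac doublet, with charge $Q$ and isospin $t=\pm\frac12$, mixes with a Dirac singlet. A $2\times2$ doubly stochastic matrix has equal off-diagonal entries, whose value we call $p$. Equation (11) gives the contribution of this block exactly:

$$
\kappa_\gamma=-Q\,t\,p\,(\sigma_D-\sigma_S),\qquad 0\le p\le1 .\tag{20}
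$$

Here $\sigma_D$ and $\sigma_S$ are the values of $x_L-x_R$ for the doublet and the singlet. An $XZ\gamma$ vertex therefore requires the doublet and singlet mass terms to violate $X$ charge by different amounts.

The realistic model of [3] (Section 4 there) contains one block that couples to $H$. Its fields are listed in Table 1.

| | $\psi_{1L}$ | $\chi_{1R}$ | $\chi_{1L}$ | $\psi_{1R}$ |
|---|---|---|---|---|
| $SU(2)$ | **2** | **2** | **1** | **1** |
| $U(1)_X$ | $x_0$ | $x_0+1$ | $x_0-1$ | $x_0$ |

*Table 1. The fields of the model of [3] that mix through the Higgs VEV. The explicit assignment given there has $x_0=-\frac16$.*

We read off $\sigma_D=\sigma_S=-1$. In that model, therefore,

$$
\kappa_\gamma=0\tag{21}
$$

for all masses, all Yukawa couplings and all anomaly-free hypercharges. This goes beyond the suppression found in [10]: the vertex is absent at every order in $v/M$.

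The other two couplings do not vanish. With rows $(\psi_{1L},\chi_{1L})$ and columns $(\chi_{1R},\psi_{1R})$, the mass matrix is

$$
M=\begin{pmatrix}M_D&f_1v\\0&M_S\end{pmatrix}.
$$

Let $D_{D,S}=1/(s+M_{D,S}^2)$. To first order in $v$,

$$
G_{12}=f_1v\,s\,D_DD_S,\qquad G_{21}=-f_1v\,M_DM_S\,D_DD_S .
$$

For $b=T_3$ the first term of (10) equals $p/4$. At order $v^2$ the term containing $N$ cancels between $\psi_{1L}$ and $\psi_{1R}$. The term containing $U$ is

$$
\frac14\int_0^\infty\! s\,ds\,\Big[x_0\big(G_{12}^2-G_{21}^2\big)(D_S-D_D)-G_{21}^2\,(D_D+D_S)\Big].
$$

The integrand multiplying $x_0$ is proportional to $\partial_s(sD_DD_S)^2$ and integrates to zero. In the remainder $G_{21}^2(D_D+D_S)=-\frac12\partial_sG_{21}^2$, so it contributes $-p/8$.

At this order $\kappa_W=\kappa_3$, since their difference has isospin two and cannot be formed from one $H$ and one $H^\dagger$. Thus

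$$
\kappa_3,\ \kappa_W=\frac p8+O(v^4),\qquad p=f_1^2v^2\int_0^\infty\!\frac{M_D^2M_S^2\,ds}{(s+M_D^2)^2(s+M_S^2)^2}+O(v^4).\tag{22}
$$

For $M_D=M_S$ both couplings equal $f_1^2v^2/(24M_D^2)$ at leading order.

## 4. Charges in an Optimal $SU(2)\times U(1)_Y\times U(1)_X$ Model

Equation (20) favours $\sigma_D=-\sigma_S$. The estimate (13) is an equality when $N$ connects only opposite eigenvalues of $\mathcal M$. Both conditions are met by the degenerate doublet–singlet texture that was used in [12] to cancel the anomalies of a gauged SM current. We complete it with a mirror set of fermions, so that the SM can remain neutral, and show that it is extremal.

| | $\psi_L$ | $\psi_R$ | $\chi^u_L$ | $\chi^u_R$ | $\chi^d_L$ | $\chi^d_R$ | $\Phi$ |
|---|---|---|---|---|---|---|---|
| $SU(2)$ | **2** | **2** | **1** | **1** | **1** | **1** | **1** |
| $U(1)_Y$ | $Q_0-\frac12$ | $Q_0-\frac12$ | $Q_0$ | $Q_0$ | $Q_0-1$ | $Q_0-1$ | $0$ |
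| $U(1)_X$ | $\frac12$ | $-\frac12$ | $-\frac12$ | $\frac12$ | $-\frac12$ | $\frac12$ | $1$ |

*Table 2. Charges in the optimal model, with $Q=T_3+Y$ and $0\le Q_0\le1$. The mirror fermions $\psi',\chi'$ have the same electroweak charges and opposite $X$ charges.*

Each set is vector-like under the SM and purely axial under $U(1)_X$, so all anomalies even in $X$ vanish. Those odd in $X$ cancel between the two sets. With $\chi=(\chi^u,\chi^d)$ and $\mathcal H=(\tilde H,H)$ we take

$$
\begin{aligned}
-\mathcal L_{\rm Yukawa}={}&F\big(\Phi\,\bar\psi_L\psi_R+\Phi^*\bar\chi_L\chi_R\big)+f\big(\bar\psi_L\mathcal H\chi_R-\bar\chi_L\mathcal H^\dagger\psi_R\big)\\
&+F'\big(\Phi^*\bar\psi'_L\psi'_R+\Phi\,\bar\chi'_L\chi'_R\big)+\text{h.c.},
\end{aligned}\tag{23}
$$

with real couplings. For each of the two electric charges, the unprimed fields have the mass matrix

$$
M=m\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},\qquad m\cos\theta=F\langle\Phi\rangle,\qquad m\sin\theta=fv .
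$$

We choose $F'\langle\Phi\rangle\ge m$. The mirror fields do not contribute to (10).

On the unprimed fields $\mathcal M^2=m^2$, and so $p=\sin^2\theta$. The integral in (10) is proportional to $\operatorname{tr}\mathcal XN^2$, which vanishes by (16). Each of the four Weyl components of $\psi$ has $\mathcal X=\frac12$ and contributes $-\frac18\sin^2\theta$ to $\kappa_3$.

A simultaneous rotation of $\psi$ and $\chi$ preserves $\mathcal M$ and $\mathcal X$ and turns $T_3$ into $T_1$, so $\kappa_W=\kappa_3$. Finally, $\kappa_\gamma$ follows from (20) with $\sigma_D-\sigma_S=2$. Altogether,

$$
\kappa_\gamma=-\sin^2\theta,\qquad \kappa_3=\kappa_W=-\tfrac12\sin^2\theta .\tag{24}
$$

As a check on the normalization, the magnitude of $\kappa_W/8\pi^2$ agrees with the change of the coefficient $C_{11}/24\pi^2$ in Eq. (2.32) of [12] from its value at $\theta=0$.

In this model $x=J=\frac12$. Each electric charge has $y_Q^2=2f^2$, so $y^2=4f^2$. The bounds therefore read

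$$
|\kappa_\gamma|\le\tfrac12\big(|Q_0|+|Q_0-1|\big)\,2\sin^2\theta=\sin^2\theta,\qquad 
|\kappa_3|,\ |\kappa_W|\le\tfrac12\sin^2\theta .
$$

**All three are saturated simultaneously, for every $\theta$.** For $Q_0=\frac12$ the second inequality in (3) is also an equality. With $n$ copies of the model, $y^2v^2/m^2=4n\sin^2\theta$ takes every positive value. This proves the optimality stated in Section 1.

The heavy loops induce no kinetic or mass mixing between $X$ and the electroweak bosons. Indeed, (23) is invariant under the parity $\psi_L\leftrightarrow\psi_R$, $\chi_L\leftrightarrow-\chi_R$, $\Phi\to\Phi^*$, with the same action on the mirror fields. Under this parity $X$ is an axial vector and the electroweak fields are polar vectors. Their mixed two-point function would need an $\epsilon$ tensor, and there is only one momentum to contract it with.

At $F=0$ the couplings (24) are independent of the masses, as envisaged in [3]. The price is that $m=fv$. For $Q_0=0$, the new fermions add $\frac83\sin^2\theta$ to the $h\to\gamma\gamma$ amplitude, whose SM value is about $-6.5$ in the normalization of [12]. The rate is multiplied by about $(1-0.41\sin^2\theta)^2$, which rules out $F=0$ for these charges. A tolerance of 10% on the rate allows $\sin^2\theta\lesssim0.12$. We use (23) as an extremal example; a complete model would also need small couplings that let the charged states decay.

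## 5. Phenomenology

With $g=0.652$ and $\sin^2\theta_w=0.231$, Eqs. (2)–(4) give

$$
\begin{aligned}
|c_\gamma|&\lesssim8.9\times10^{-5}\;g_Xx\,Q_{\max}\,y^2\,(\text{TeV}/m)^2,\\
|c_W|&\lesssim4.1\times10^{-5}\;g_Xx\,(4J-1)\,y^2\,(\text{TeV}/m)^2 .
\end{aligned}\tag{25}
$$

The quantity $y^2/16\pi^2$ is the contribution of the heavy sector to the one-loop anomalous dimension of $H$. Perturbation theory therefore limits the whole sum $y^2$. A large number of species, which was used in [14] to enhance dimension-six vertices, cannot evade (25).

For illustration we take $Q_{\max}=1$, $J=\frac12$ and the generous conventional limits $g_Xx\le\sqrt{4\pi}$ and $y^2\le8\pi$. Then

$$
|c_\gamma|\lesssim8.0\times10^{-3}\,(\text{TeV}/m)^2,\qquad |c_W|\lesssim3.6\times10^{-3}\,(\text{TeV}/m)^2 .\tag{26}
$$

### 5.1 Production of the $X$ boson

The leading production mode found in [3] is $pp\to XW^\pm$, whose cross-section scales as $c_W^2$. By (26), the benchmark $c_2=0.1$ requires a new fermion lighter than about 190 GeV. The benchmark $c_1=0.1$ requires a charged one lighter than about 300 GeV. In either case the contact interaction (1) would not describe a TeV-scale $X$.

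If instead $m\ge10$ TeV, then $|c_W|\lesssim3.6\times10^{-5}$. The cross-section due to (1) is at most about $1.3\times10^{-7}$ times its value at $c_2=0.1$.

### 5.2 Decays of the $X$ boson

So far the external momenta have been small compared with $m$. We now bound the decay $X\to Z\gamma$ for any $M_X<2m$. We work at leading order in the electroweak gauge couplings at fixed $v$. The $Z$ is then replaced by a massless Goldstone boson, which couples through $N=i[T_3,\mathcal M]$.

Let $k$ and $q$ be the photon and Goldstone momenta. The $\epsilon$ part of the amplitude has the flavour factor $Q_i\mathcal X_{ji}N_{ij}$, multiplying the two traces

$$
\operatorname{tr}\gamma_5\gamma^\mu S_i(p)\gamma^\rho S_i(p+k)S_j(p+k+q)
+\operatorname{tr}\gamma_5\gamma^\mu S_i(p)S_j(p+q)\gamma^\rho S_j(p+k+q).
$$

Both integrals converge. Let $w$ be the total Feynman parameter of the propagators of mass $\lambda_j$, and put $\bar w=1-w$ and $\Lambda=\bar w\lambda_i^2+w\lambda_j^2$.

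After shifting $p$, each numerator equals $-(\bar w\lambda_i-w\lambda_j)[\mu,\rho,k,q]$. Each denominator is $(p^2+\Lambda-w\bar ww'M_X^2)^3$, where $w'\in[0,1]$ is the second Feynman parameter. The two measures, $\bar w\,dw\,dw'$ and $w\,dw\,dw'$, add up to $dw\,dw'$.

Now $N_{ij}=i(T_3)_{ij}(\lambda_j-\lambda_i)$ and $(\lambda_j-\lambda_i)(\bar w\lambda_i-w\lambda_j)=\lambda_i\lambda_j-\Lambda$. The amplitude is thus that of (1), with $\kappa_\gamma$ replaced by

$$
\kappa_\gamma(M_X^2)=\sum_{ij}Q_i\,\mathcal X_{ji}(T_3)_{ij}\int_0^1\!dw\int_0^1\!dw'\,\frac{\lambda_i\lambda_j-\Lambda}{\Lambda-w\bar ww'M_X^2}.\tag{27}
$$

Since $\int dw/\Lambda=\int D_iD_j\,ds$, its value at $M_X=0$ is $\int ds\,\operatorname{tr}Q\mathcal XGT_3G-\operatorname{tr}Q\mathcal XT_3$. This equals (11), and so confirms that formula from a different graph.

For $M_X<2m$ we may expand (27) in powers of $M_X^2$. Combining denominators gives, for $n\ge1$,

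$$
\int_0^1\!dw\,(w\bar w)^n\,\frac{\lambda_i\lambda_j-\Lambda}{\Lambda^{n+1}}
=\int_0^\infty\!ds\,s^n\Big(\lambda_i\lambda_j-\frac{n\,s}{n+1}\Big)D_i^{n+1}D_j^{n+1}.\tag{28}
$$

Define $R_1=\mathcal MD^{n+1}$ and $R_2=\sqrt s\,D^{n+1}$. In the charge basis the $n$-th term of the expansion is

$$
\kappa^{(n)}=\frac{M_X^{2n}}{n+1}\sum_{\alpha\beta}Q_\alpha\mathcal X_\alpha\,t_\beta\int_0^\infty\!ds\,s^n\Big(|R_{1\alpha\beta}|^2-\frac n{n+1}|R_{2\alpha\beta}|^2\Big).
$$

The left side of (28) vanishes at $\lambda_i=\lambda_j$, so the last integral sums to zero over $\beta$. We may therefore replace $t_\beta$ by $t_\beta-t_\alpha$. Using $|t_\beta-t_\alpha|\le2(t_\beta-t_\alpha)^2$ again and returning to the mass basis,

$$
|\kappa^{(n)}|\le\frac{2xQ_{\max}M_X^{2n}}{n+1}\int_0^\infty\!ds\,s^n\sum_{ij}|(T_3)_{ij}|^2\,|R_i-R_j|^2 ,
$$

where $R_i$ are the eigenvalues of $R_1+iR_2$.

These eigenvalues are $\zeta_i|\zeta_i|^{2n}$, with $\zeta_i=1/(\lambda_i-i\sqrt s)$. On the disc $|\zeta|^2\le\delta$, the map $\zeta\mapsto\zeta|\zeta|^{2n}$ has Lipschitz constant $(2n+1)\delta^n$. Also $|\zeta_i-\zeta_j|\le\delta|\lambda_i-\lambda_j|$. The sum over $i,j$ is therefore at most $(2n+1)^2\delta^{2n+2}\operatorname{tr}N^2$.

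The remaining integral is $\int s^n\delta^{2n+2}ds=(n!)^2\,m^{-2n-2}/(2n+1)!$. With $\tau=M_X^2/4m^2$ we find

$$
|\kappa^{(n)}|\le xQ_{\max}\frac{y^2v^2}{m^2}\,\frac{(2n+1)(4\tau)^n}{(n+1)\binom{2n}{n}} .
$$

For $n=0$ the same inequality is (3). Induction on $n$ gives $(n+1)\binom{2n}n\ge4^n$, and summing the series yields

$$
|\kappa_\gamma(M_X^2)|\le x\,Q_{\max}\,\frac{y^2v^2}{m^2}\,\frac{1+\tau}{(1-\tau)^2}.\tag{29}
$$

This bound is optimal as $\tau\to0$. We do not claim that its dependence on $\tau$ is optimal.

The width due to this amplitude is $c_\gamma^2M_X^3/(96\pi M_Z^2)$ [3], and $M_Z^2=g_Z^2v^2/2$. Hence

$$
\Gamma_{X\to Z\gamma}\le\frac{\alpha\,(g_XxQ_{\max})^2\,y^4\,v^2M_X^3}{768\,\pi^4\,m^4}\,\frac{(1+\tau)^2}{(1-\tau)^4}.\tag{30}
$$

For $M_X=1$ TeV, $m=10$ TeV and the couplings used in (26), the right side is about 2.5 keV. The benchmark $c_1=0.1$ of [3] corresponds to about 3 GeV.

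### 5.3 Collider Searches

Reference [3] estimated about five $\gamma\,l^+l^-l'$ events with missing energy in $10\ \text{fb}^{-1}$, for $M_X=2$ TeV and $c_{1,2}=0.1$. Rescaling that estimate with (26) at $m=10$ TeV gives at most about $10^{-3}$ events in $3\ \text{ab}^{-1}$, even if every $X$ decays to $Z\gamma$. Within the stated limits on charges and couplings, no choice of spectrum or mixing restores the signal.

Conversely, an observed vertex would place a ceiling on the mass of the lightest new charged fermion. From the first inequality in (3),

$$
m_{\rm charged}\le yv\left(\frac{g_Xx\,Q_{\max}\,e\,g_Z}{8\pi^2|c_\gamma|}\right)^{1/2}\lesssim2.8\ \text{TeV}\left(\frac{10^{-3}}{|c_\gamma|}\right)^{1/2},\tag{31}
$$

where the number uses the limits adopted in (26). The model of Section 4 with $Q_0=\frac12$ attains the first inequality.

These conclusions apply at one loop, to the vertices (1), under the assumptions of Section 2. For $J>\frac12$ the bound (4) holds, but we have not shown it to be optimal. The Higgs-independent dimension-six operators of [10, 14], and CP-odd vertices, are not constrained by our argument and may give signals of their own.
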